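\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\def\ca#1{{\cal#1}}
\newcommand{\opt}{\mathop{\rm opt}\nolimits}

\title{An Approximation Scheme for the\\ Joint Homeomorphic Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given two graphs embedded in one surface, the Joint Homeomorphic Crossing
Number problem asks for a homeomorphism which moves one of them so that it
crosses the other as few times as possible. Hlin\v{e}n\'y and Salazar proved
that this is NP-hard in a fixed surface. We give a deterministic
quasi-polynomial time approximation scheme for connected graphs in every fixed
orientable surface, with no assumption on the degrees or on the density of the
embeddings. In contrast, if the genus is part of the input, then approximation
within a factor of $n^{1-\eta}$ is NP-hard for every $\eta>0$.
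\end{abstract}

\section{Introduction}

The study of {\em joint crossing numbers} began with a paper of
Negami~\cite{Negami}. Two graphs are to be drawn in a common surface, each of
them without crossings of its own, and the cost of the drawing is the number of
points in which the two meet. In the {\em ordinary} variant, the two embeddings
may be chosen freely. In the {\em homeomorphic} variant they are prescribed up
to homeomorphism, and in the {\em orientation-preserving (OP) homeomorphic}
variant they are prescribed up to orientation-preserving homeomorphism. The
last two variants, which are the subject of this paper, thus ask for the best
way of laying one map over another.

Good estimates of the optimum have been available only in special situations.
Negami~\cite{Negami} gave an upper bound in terms of the genus and the sizes of
the graphs, and Richter and Salazar~\cite{RS} sharpened it for embeddings of
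large representativity. Archdeacon and Bonnington~\cite{AB} found the exact
value in the projective plane, and determined it up to a constant factor in the
torus. Their solutions keep the two graphs largely apart. This strategy does not
extend: in the double torus, putting all vertices of one graph into one face of
the other may lose an unbounded factor~\cite{RS}.

We consider the following optimization problems in a closed orientable
surface~$\Sigma$.

\medskip
\noindent{\sc Joint Homeomorphic Crossing Number}
\smallskip

\noindent{\bf Input:} Connected graphs $G_1,G_2$, each with an embedding in $\Sigma$.\\
\noindent{\bf Task:} Find a homeomorphism $\varphi$ of $\Sigma$ for which $G_1$
and $\varphi(G_2)$ have the fewest crossings.
\medskip

\noindent{\sc Joint OP-Homeomorphic Crossing Number}
\smallskip

\noindent{\bf Input:} As above.\\
\noindent{\bf Task:} As above, with $\varphi$ required to preserve the orientation.
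\medskip

Hlin\v{e}n\'y and Salazar~\cite{HS}, building on Cabello and Mohar~\cite{CM},
showed that all three variants are NP-hard in each orientable surface of genus
at least~$6$. Hlin\v{e}n\'y~\cite{Hl} later obtained hardness in genus~$3$.
Colin de Verdi\`ere and Hlin\v{e}n\'y~\cite{CH} gave a fixed-parameter algorithm,
which is efficient when there are few crossings. These results leave open how
well the optimum can be approximated. We are not aware of a published
constant-factor guarantee in any genus above one, or of an approximation scheme
in the torus. The classical crossing number offers little encouragement: it is
APX-hard~\cite{Ca}, and the subpolynomial ratio of Chuzhoy and Tan~\cite{CT}
requires small degrees. Our main result shows that joint embeddings behave much
better.

\begin{theorem}\label{thm:main}
Fix a closed orientable surface $\Sigma$. There is a deterministic algorithm
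which, given $0<\varepsilon\le1$ and an input of size $n$ to
{\sc Joint Homeomorphic Crossing Number} or
{\sc Joint OP-Homeomorphic Crossing Number} in $\Sigma$, finds a joint embedding
with at most $1+\varepsilon$ times the optimal number of crossings in time
$\exp\big(O(\varepsilon^{-2}\log^{23}n)\big)$.
\end{theorem}

Loops, parallel edges and integer edge weights written in unary are allowed.
By Theorem~\ref{thm:main}, neither problem is APX-hard in a fixed orientable
surface, unless all of NP can be solved in quasi-polynomial time. The surface
does have to be restricted: for unbounded genus we prove hardness within a
factor of $n^{1-\eta}$ (Theorem~\ref{thm:hard}). We do not obtain a
polynomial-time scheme, and the ordinary variant is covered only in part; see
Section~\ref{sec:conclusions}.

The difficulty is that the drawing to be decomposed is unknown. A curve in an
optimal drawing may take one of exponentially many routes through each graph,
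and it may meet the edges of the two graphs in one of exponentially many
interleavings. We remove both kinds of choice. First, at the price of few extra
crossings, an optimal drawing has a balanced separator consisting of
polylogarithmically many arcs, each of which meets only one of the graphs.
Second, at no price at all, these arcs can be made shortest in their isotopy
classes with respect to both graphs. Such a separator can be guessed.

The use of portals and of recursively guessed separators follows
Arora~\cite{Ar} and Adamaszek and Wiese~\cite{AW}. The idea of assembling a
separator from clusters at different levels of a low-diameter hierarchy, with a
square-root bound on their number, comes from the work on low-treewidth
embeddings of planar metrics by Cohen-Addad et al.~\cite{CLPP} and Chang et
al.~\cite{CCCLPP}. Here the object mapped into the metric is a second embedded
graph. It has to remain embedded throughout, and its division into parts has to
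be guessed as well.

Section~\ref{sec:basic} extends the problem to surfaces with boundary.
Section~\ref{sec:frames} introduces our separators, called {\em frames}, and
shows how to guess them. In Section~\ref{sec:balanced} we prove that cheap
balanced frames exist. The algorithm is assembled in Section~\ref{sec:recursion}.
Section~\ref{sec:conclusions} treats face anchors and unbounded genus, and lists
what remains open.

\section{Basic Concepts}\label{sec:basic}

Surfaces are compact, connected and oriented, and they may have boundary. Curves
and maps are piecewise linear. From now on, a {\em homeomorphism of} $S$
preserves the orientation and fixes $\partial S$ pointwise. A graph embedded in
$S$ may meet $\partial S$ only in vertices of degree one, called its {\em ends}.
Embeddings need not be cellular.

An {\em instance} $I=(S,R,B)$ consists of a {\em red} graph $R$ and a {\em blue}
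graph $B$, each embedded in $S$. They have no common end, and each has at most
one component disjoint from $\partial S$. A {\em solution} is obtained by
applying a homeomorphism of $S$ to each graph, so that the images meet only in
finitely many transversal crossings of edges. We call the images $R$ and $B$
again. The least number of crossings in a solution is $\opt(I)$.

An embedding is encoded by the rotation system of the graph together with
$\partial S$, and by the genus and the boundary walks of each face. An instance
is encoded by its two embeddings and the order of all ends along $\partial S$.
A component contained in an open disc is {\em trivial}. It can be deleted, and
later restored without crossings in a tiny disc in the appropriate face. We
always assume that this has been done. In particular, we may assume that $S$ is
not the sphere.

An arc is {\em monochromatic} if it misses $R$ or misses $B$. We measure an
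instance by three parameters:
\begin{itemize}
\item $n(I)$, the total number of vertices, edges and boundary circles;
\item $\kappa(I)=2-\chi(S)$, that is, twice the genus plus the number of
boundary circles;
\item $q(I)$, the least number of monochromatic arcs which cover $\partial S$.
\end{itemize}

\begin{theorem}[Matou\v{s}ek, Sedgwick, Tancer and Wagner~\cite{MSTW}]
\label{thm:MSTW}
Let $\ca A$ and $\ca B$ be two systems of curves in a surface, each consisting of
pairwise disjoint simple closed curves and simple arcs with endpoints on the
boundary. There is a homeomorphism $\varphi$ such that $\ca A$ and
$\varphi(\ca B)$ have $O\big((|\ca A|+|\ca B|)^4\big)$ crossings. The implied
constant does not depend on the surface.
\end{theorem}

Turning the vertices into holes, we obtain $\opt(I)=O(n(I)^4)$. Instances with
few crossings will be solved by exhaustive search.

\begin{proposition}\label{pro:brute}
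Given an instance with parameters $n,\kappa$ and an integer $k$, one can decide
whether its optimum is at most $k$, and if so find an optimal solution, in time
$(n+k+\kappa+2)^{O(k+\kappa+1)}$.
\end{proposition}

\begin{proof}
Guess the crossing pairs of edges, the order of the crossings along the edges,
and the rotation at each crossing. This gives the rotation system of
$R\cup B\cup\partial S$, a graph with at most $\kappa+2$ components. By Euler's
formula, only $O(\kappa+1)$ of its boundary walks belong to faces other than
discs. Guess these walks, their grouping into faces, and the genera of those
faces. Finally, check that deleting either colour leaves the prescribed
embedding of the other.
\qed\end{proof}

We twice use the planar form of Menger's theorem. Let a graph be embedded in a
disc whose boundary is divided into two arcs $\alpha,\alpha'$, and suppose that
every curve separating $\alpha$ from $\alpha'$ has at least $w$ crossings with
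the graph. Then there are $w$ edge-disjoint paths from $\alpha$ to $\alpha'$.
After reconnecting them at common vertices in a non-crossing way, and perturbing
them near these vertices, we get $w$ disjoint arcs. We call them {\em Menger
arcs}. The same holds in an annulus with boundary circles $\alpha,\alpha'$. In a
solution, every crossing of a Menger arc with the other graph is one of the
original crossings, and no crossing is used twice.

\section{Monochromatic Frames}\label{sec:frames}

A {\em frame} $\Gamma$ in $S$ consists of nodes and arcs. The {\em nodes} are
disjoint closed discs in the interior of $S$, and $S_\Gamma$ denotes the surface
left after removing their interiors. The {\em arcs} are pairwise disjoint simple
arcs in $S_\Gamma$ which meet $\partial S_\Gamma$ exactly in their endpoints. The
{\em order} of $\Gamma$ is the number of its nodes and arcs. Cutting $S_\Gamma$
along the arcs produces the {\em pieces} of~$\Gamma$.

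When a graph $G$ is present, the nodes must miss $G$ and the arcs must cross it
transversally, away from vertices. The number of these crossings is the
{\em $G$-length} of $\Gamma$. Two frames are {\em isotopic} if they have the same
nodes and their arcs are related by an isotopy of $S_\Gamma$ fixing the boundary.
A frame is {\em $G$-tight} if no isotopic frame has smaller $G$-length. In a
solution, the {\em length} of a frame is the sum of its $R$-length and its
$B$-length, and the frame is {\em monochromatic} if all its arcs are.

A red-free arc has a thin neighbourhood in which any amount of the blue graph can
be stored without crossings. This allows us to tighten a monochromatic frame
without moving it, by moving the graphs instead.

\begin{lemma}\label{lem:straight}
Let $\Gamma$ be a monochromatic frame in a solution $(R,B)$, and let $\Gamma'$ be
a $B$-tight frame isotopic to $\Gamma$. There is a homeomorphism $\varphi$ with
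$\varphi(\Gamma')=\Gamma$ such that $(R,\varphi(B))$ is a solution in which
$\Gamma$ is monochromatic, and $R\cap\varphi(B)\subseteq R\cap B$.
\end{lemma}

\begin{proof}
We apply a sequence of isotopies of $S_\Gamma$ to the pair $(B,\Gamma')$, while
$R$ and $\Gamma$ stay in place. Thus $\Gamma'$ remains $B$-tight and isotopic to
$\Gamma$. Start with the two frames in general position. A {\em lens} is a disc
in $S_\Gamma$, bounded by a subarc $\alpha$ of $\Gamma$ and a subarc $\alpha'$ of
$\Gamma'$, whose interior misses both frames. By the bigon
criterion~\cite[Section~1.2]{FM}, if the frames cross then some lens has one of
their crossings as a corner. If they do not cross, then each arc of $\Gamma'$
either equals its partner in $\Gamma$ or bounds a lens with it. It therefore
suffices to show how to push $\alpha'$ across a lens, slightly past $\alpha$ in
the first case and onto $\alpha$ in the second.

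Let $w=|\alpha'\cap B|$. By tightness, every arc joining the corners within the
lens has at least $w$ blue crossings. If $\alpha$ misses $B$, then $w=0$. Since
there are no trivial components, the whole lens misses $B$, and we push
$\alpha'$ without moving~$B$.

Otherwise $\alpha$ belongs to a red-free arc of $\Gamma$. Take $w$ blue Menger
arcs from $\alpha'$ to $\alpha$ in the lens. Compress the lens, with its blue
contents, into a thin red-free neighbourhood on the far side of $\alpha$. The
space it vacates is filled by stretching a thin collar on the outer side of
$\alpha'$. The blue part of this collar consists of $w$ parallel segments, and we
stretch them onto the Menger arcs. Every crossing of the new blue graph with $R$
is an old crossing, and no blue-free arc of $\Gamma$ acquires a blue crossing.
\qed\end{proof}

Tight frames have short descriptions.

\begin{lemma}\label{lem:list}
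Let $G$ be one of the graphs of an instance with parameters $n,\kappa$, and let
$s>\kappa$ and $\ell\ge2$ be integers. In time $(n+s+\ell)^{O(s)}$ one can list
$G$-tight frames so that the following holds. For every frame $\Gamma$ of order
at most $s$ and $G$-length at most $\ell$, some $G$-tight frame isotopic to
$\Gamma$ appears in the list, up to a homeomorphism preserving $G$.
\end{lemma}

Here the endpoints of arcs on $\partial S$ are specified only by their order
among themselves and among the ends of both graphs.

\begin{proof}
Guess the face of $G$ containing each node, and the positions of all endpoints on
$\partial S_\Gamma$. Compute $O(s)$ disjoint reference arcs which cut $S_\Gamma$
into a disc and cross $G$ polynomially many times, by the usual tree--cotree
construction. Apply Theorem~\ref{thm:MSTW} in each face of $G$ in $S_\Gamma$.
After a homeomorphism fixing $G$, the frame $\Gamma$ crosses the reference arcs
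only $(n+s+\ell)^{O(1)}$ times.

Remove all bigons between $\Gamma$ and the reference arcs by an isotopy. Now
$\Gamma$ is a system of disjoint chords in a polygon with $O(s)$ sides and $O(s)$
marked endpoints. The chords form $O(s)$ parallel classes. The types and the
multiplicities of these classes determine the isotopy class of $\Gamma$, and
there are $(n+s+\ell)^{O(s)}$ choices for them.

It remains to tighten each candidate. A path homotopic to a given one, with the
fewest crossings with $G$, can be computed in polynomial time~\cite{CE}. (If
necessary, first make $G$ cellular by adding edges of negligible weight.) Do this
for each arc. The resulting paths are homotopic to disjoint simple arcs, and so,
as long as they have crossings, they have an embedded monogon or
bigon~\cite{HaSc}. Erasing a monogon or exchanging the sides of a bigon reduces
the number of crossings among the paths, preserves their homotopy classes, and
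does not increase the total $G$-length. We end with disjoint simple arcs. They
are isotopic to the candidate~\cite[Section~1.2]{FM}, and they are $G$-tight.
\qed\end{proof}

A {\em splitting} of $I$ is a family of instances, with gluing instructions which
turn any solutions of its members into a solution of $I$ without additional
crossings.

\begin{proposition}\label{pro:split}
Let $I$ be an instance with parameters $n,\kappa,q$, and let $s>\kappa$ and
$\ell\ge2$. In time $(n+s+\ell)^{O(s)}$ one can list splittings of $I$ with the
following property. Suppose that a solution of $I$ has a monochromatic frame of
order at most $s$ and length at most $\ell$. Then some listed splitting consists
of one instance $I_P$ on each piece $P$ of this frame, where $\opt(I_P)$ is at
most the number of crossings in $P$, and
$$ n(I_P)\le n+3\ell+s,\qquad q(I_P)\le q+4s. $$
\end{proposition}

\begin{proof}
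Apply Lemma~\ref{lem:list} to $R$ and to $B$. Try every frame of the red list,
every frame of the blue list, and every correspondence between their nodes and
their oriented arcs. Keep the choice if it passes two tests. First, the
correspondence must extend to a homeomorphism of $S$; this is checked by
comparing the boundary cycles and the genera of the pieces. Second, every arc
must miss $R$ in the red frame or miss $B$ in the blue frame. The second
condition determines the order of the ends on the boundary of each piece. Hence
corresponding pieces define instances, and these form a splitting.

Now let $\Gamma$ be a frame as in the statement. Apply Lemma~\ref{lem:straight}
with the $B$-tight frame provided by Lemma~\ref{lem:list}, and then do the same
with the colours exchanged. In the resulting solution $\Gamma$ is monochromatic,
it is a listed frame with respect to each graph, and no piece has gained a
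crossing. The corresponding choice passes both tests, and the solution restricts
to a solution of each $I_P$. Each point in which the frame meets a graph creates
two vertices and one edge. Each node or arc creates at most one boundary circle
and at most four monochromatic boundary arcs.
\qed\end{proof}

\section{Cheap Balanced Frames}\label{sec:balanced}

This section proves the structural result behind the algorithm. Its essential
feature is that $q$ enters the order of the frame only through a square root.

\begin{theorem}\label{thm:separator}
For every $g$ there is a constant $c\ge1$ with the following property. Let $I$ be
an instance of genus at most $g$, with parameters $n,\kappa,q$ and optimum $K$.
Let
$$ L\ge\log_2(n+2),\qquad q+\kappa+2\le Q\le K,\qquad t=cL^4\sqrt Q,
   \qquad s\ge c(t+\kappa). $$
Then $I$ has a solution with at most $(1+t/Q)K$ crossings, and in it a
monochromatic frame of order at most $s$ and length at most $cs(n+K)$, such that
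every piece $P$ contains at most $(\frac12+t/Q)K$ crossings and satisfies
$\chi(P)\ge\chi(S)-t$.
\end{theorem}

We may assume $t\le Q$, since otherwise the empty frame will do. Fix an optimal
solution for the rest of the section.

\subsubsection*{Clusters.}
Let $R^*$ be the dual of the red graph. It is connected and has at most $2^L$
vertices. Give each of its edges a weight equal to the number of crossings on the
corresponding red edge, so that the total weight is $K$. A {\em cluster} is a set
$C$ of red faces inducing a connected subgraph of $R^*$. Let $a(C)$ be the radius
of this subgraph, with all edges of length one, and let $b(C)$ be the weight of
the edges leaving $C$. The product $a(C)b(C)$ will be the price of leading the
frame through~$C$.

\begin{lemma}\label{lem:hierarchy}
There are partitions $\ca P_0,\dots,\ca P_h$ of $V(R^*)$ into clusters, where
$h=\lceil L\rceil$, each refining the next, with $\ca P_0$ consisting of
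singletons and $\ca P_h$ of one cluster, such that
\begin{enumerate}[a)]
\item $\sum_{C\in\ca P_i}a(C)b(C)=O(LK)$ for every $i$;
\item for $C\in\ca P_{i+1}$, contracting its {\em children} (the members of
$\ca P_i$ contained in $C$) turns $R^*[C]$ into a graph of diameter $O(L^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the exponential shifts of Miller et al.~\cite{MPX,MPVX}. For
$i=h-1,\dots,1$, divide each $C\in\ca P_{i+1}$ as follows, with distances $d$
taken in $R^*[C]$. Draw independent exponential variables $\delta_u$ of mean
$\rho=2^i$, for $u\in C$, and assign $v$ to the vertex $u$ maximizing
$\delta_u-d(u,v)$. All shortest $u$--$v$ paths are then assigned to $u$, and
$d(u,v)\le\delta_u$.

If the part of $u$ meets the ball of radius $r$ about $v$, then
$\delta_u-d(u,v)$ is within $2r$ of the maximum. Condition on the $(j+1)$-st
largest of these values and on the set of vertices giving the $j$ larger ones. By
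memorylessness, each of the latter exceeds it by more than $2r$ with probability
at least $e^{-2r/\rho}$, independently. So the ball meets more than $j$ parts
with probability at most $(1-e^{-2r/\rho})^j$. In particular, an edge is cut with
probability at most $2/\rho$. By Markov's inequality and a union bound, there is
an outcome in which all radii are $O(\rho L)$, every ball of radius $\rho$ meets
$O(L)$ parts, and at most a $4/\rho$ fraction of the weight inside $C$ is cut. We
choose such an outcome.

The edges between different members of $\ca P_i$ have total weight at most
$\sum_{j\ge i}4K/2^j=O(K/2^i)$, which gives a). A shortest path in
$C\in\ca P_{i+1}$ is covered by $O(L)$ balls of radius $2^i$, and so it meets
$O(L^2)$ children. This gives b). For $i=0$, both claims follow directly from the
bounds on the radii.
\qed\end{proof}

To turn clusters into regions, divide $S$ into {\em tiles}. Take a small disc
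around each red vertex which is not an end. Take a thin strip along each red
edge, and cut it into rectangles containing at most one crossing each. The rest
of $S$ consists of one {\em face tile} for each red face. At most three tiles
meet at a point, and so every union of tiles is a subsurface.

For a cluster $C$, let $U(C)$ be the union of its face tiles and of the strips
having both sides in $C$. Let $A(C)$ be obtained by {\em filling} $U(C)$: whenever
a boundary circle of $U(C)$ bounds a disc on the side away from $U(C)$, we add
this disc. For disjoint clusters, the filled regions are nested or have disjoint
interiors. Each filled region has the following property.
\begin{itemize}
\item[$(*)$] It is a disc, or all its boundary circles are non-contractible
in~$S$.
\end{itemize}
Indeed, a contractible boundary circle bounds a disc containing the region, and
all holes inside that disc have been filled. Face tiles also satisfy $(*)$,
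because $R$ has no trivial component.

\subsubsection*{Spines.}
Let $A$ be a subsurface with boundary, and let $Z\subset\partial A$ be a finite
set missing both graphs. A {\em spine} of $(A,Z)$ is a graph embedded in $A$ as
follows. It has a centre in the interior, and a {\em spoke} from the centre to
each point of $Z$. Unless $A$ is a disc, it also has one loop at the centre for
each boundary circle. This loop cuts off an annulus along the circle, containing
the spokes which end there. Note that each component of the complement of the
spine in $A$ contains at most one component of $\partial A\setminus Z$.

If the graphs have $m$ edge segments in $A$, then there is a spine each of whose
edges crosses them $O(m)$ times. To find it, lead the edges side by side along a
dual spanning tree to the appropriate boundary circle, and then along this
circle. In a region containing both colours, these edges may alternate between
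the colours very often. The next lemma prevents that.

\begin{lemma}\label{lem:spine}
Let $C$ be a cluster of at least two faces, none of which contains a blue end.
Suppose that $A=A(C)$ is a disc or an annulus, and put $a=a(C)$, $b=b(C)$. For any
$Z$, the red graph can be changed by a homeomorphism supported in $A$ so that
\begin{enumerate}[a)]
\item if $A$ is a disc then it contains at most $2ab$ crossings, and if $A$ is an
annulus then it gains at most $11ab$ crossings;
\item $(A,Z)$ has a spine each of whose edges consists of at most three
monochromatic arcs and crosses the graphs $O(n+K+ab)$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U(C)$. Any two points of $U\setminus R$ are joined in $U$ by a curve
with at most $2a$ red crossings, and $\pi_1(U)$ is generated by loops with at most
$2a+1$ red crossings. Moreover, $\partial A\subseteq U$, and $\partial A$ meets
$B$ in at most $b$ points.

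Suppose first that $A$ is an annulus. Let $\gamma$ be a non-contractible simple
closed curve in $A$ with the least number $w$ of red crossings. As $A$ arises
from $U$ by adding discs, we have $w\le2a+1\le3a$, and $\gamma$ meets $U$.

We divide $A$ in two ways. First, let $T_1,T_2$ be thin collars of its boundary
circles, in which both graphs consist of disjoint radial segments, and let $M$ be
the annulus between them. The blue segments in the collars, together with further
radial segments starting at the points of $Z$, will be called {\em rays}. Second,
take a thin annulus around $\gamma$, in which the red graph consists of $w$
radial segments. Cut it into five concentric annuli, so that $A$ consists of
$$ A_1,\ N_1,\ N_1',\ N_0,\ N_2',\ N_2,\ A_2 $$
in this order, where $A_i$ and $T_i$ contain the same boundary circle. If $w>0$,
fix one of the gaps between consecutive red segments.

We construct a homeomorphism $f$ of $A$ and replace $R$ by $f(R)$. Let $f$ map
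$N_0$ onto $M$, taking its red segments onto $w$ red Menger arcs across $M$. This
creates no new crossings in $M$. It remains to map $A_i\cup N_i\cup N_i'$ onto
$T_i$, for $i=1,2$, with the boundary values already fixed. Any disjoint arcs
with the correct endpoints can serve as the preimages of the rays, since the
complementary regions are then discs on both sides. (If there are no rays, take
any extension.) We choose these arcs in three stages.
\begin{enumerate}[i)]
\item In $A_i$ they run side by side along a forest of shortest paths towards
$\gamma$, with at most $2a$ red crossings each.
\item In $N_i$ they all move into the fixed gap, with at most $w$ red crossings
each.
\item In $N_i'$ they move to their prescribed endpoints. The cyclic order is
already correct, and so at most $2w$ red crossings each suffice.
\end{enumerate}
Every blue ray therefore crosses $f(R)$ at most $2a+3w\le11a$ times, which
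proves~a).

For b), first let $w>0$, and let $Y$ be the image under $f$ of the fixed gap in
$N_1'\cup N_0\cup N_2'$, narrowed slightly. It is a red-free disc. Every ray in
$T_i$ meets the circle $\sigma_i=f(N_i\cap N_i')$ in $Y$. Put the centre in $Y$.
A spoke follows its ray, which is blue-free, from $Z$ to $\sigma_i$ and continues
within $Y$. The $i$-th loop follows the blue-free arc $\sigma_i\setminus Y$, and
its two ends continue to the centre within $Y$. If $w=0$, then the whole annulus
$Y=f(N_1'\cup N_0\cup N_2')$ is red-free, and we extend a spine of $Y$ along the
rays. In either case $Y$ contains $O(n+K+ab)$ blue edge segments, and the parts of
an edge outside $Y$ have $O(a)=O(n)$ red crossings. This proves b).

If $A$ is a disc, there is just one collar. Let $f$ map a small disc in a face
tile of $C$ onto the rest $M$ of $A$. Only stage i) is needed, and $Y=M$ is
red-free.
\qed\end{proof}

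\subsubsection*{Cells.}
Call a cluster $C$ of at least two faces {\em heavy} if at least one of the
following holds.
\begin{enumerate}[(H1)]
\item $a(C)b(C)>K/Q$.
\item Some face of $C$ contains a blue end.
\item $A(C)$ is neither a disc nor an annulus.
\item $A(C)$ is an annulus containing more than $K/Q$ crossings.
\end{enumerate}
Each partition $\ca P_i$ has $O(LQ)$ heavy members. For (H1) this follows from
Lemma~\ref{lem:hierarchy}. For (H2), at most $q$ red faces contain blue ends. By
$(*)$, the regions $A(C)$ which are not discs have disjoint interiors, and so
fewer than $Q$ satisfy (H4). After shrinking these regions slightly, no component
of their complement is a disc. Their Euler characteristics therefore sum to at
least $\chi(S)$, and at most $\kappa$ of them satisfy (H3).

Starting with $\ca P_h$, repeatedly replace a heavy cluster by its children. This
takes $O(L^2Q)$ steps and ends with a partition of $V(R^*)$, whose members we call
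{\em leaves}. The {\em cells} are the maximal regions among the $A(C)$ for
non-singleton leaves $C$, together with all tiles not contained in these regions.
The cells cover $S$, have disjoint interiors, and satisfy $(*)$.

Every cell contains at most $2K/Q$ crossings. For a tile this follows from
$Q\le K$, and for an annulus $A(C)$ from the failure of (H4). For a disc $A(C)$ it
follows from Lemma~\ref{lem:spine}a), the failure of (H1), and the optimality of
our solution.

Let $H$ be the graph on the cells in which two cells are adjacent if they share
an arc. It is connected and has genus at most $g$. We bound its treewidth using
the following result. Let $\Delta_k$ denote the $k\times k$ grid with parallel
diagonals added in all its squares, and with one corner joined to every vertex of
the outer cycle.

\begin{theorem}[Fomin, Golovach and Thilikos~\cite{FGT}]\label{thm:FGT}
For every apex graph $F$ there is a constant $c_F$ such that every connected graph
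with no $F$-minor and with treewidth at least $c_Fk$ can be contracted
to~$\Delta_k$.
\end{theorem}

\begin{lemma}\label{lem:cells}
There is a set $X$ of $O(L^4\sqrt Q)$ cells such that the cells of each component
of $H-X$ contain at most $K/2$ crossings in total. The implied constant depends
only on~$g$.
\end{lemma}

\begin{proof}
Mark one leaf inside each replaced cluster; if no cluster was replaced, mark the
only leaf. Consider distances in the graph obtained from $R^*$ by contracting the
leaves. We claim that every leaf inside a replaced cluster $C\in\ca P_i$ is at
distance $O(iL^2)$ from a marked leaf. If it lies in a replaced child of $C$, this
holds by induction. Otherwise it is itself a child of $C$. By
Lemma~\ref{lem:hierarchy}b), a walk through $O(L^2)$ children leads from it to the
child containing the leaf marked for $C$. This walk either reaches the marked leaf
through leaves only, or enters a replaced child, where induction applies.

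Every vertex disc and every rectangle touches a face tile, and filling only
contracts connected sets. Hence $H$ is covered by $m=O(L^2Q)$ balls of radius
$d=O(L^3)$, and so is every contraction of $H$. In $\Delta_k$, a ball of radius
$d$ contains at most $(2d+1)^2$ of the vertices at distance more than $2d$ from
the outer cycle. Thus, if $H$ contracts to $\Delta_k$, then $k=O(d\sqrt m)$. Since
$H$ excludes the apex graph $K_{3,4g+3}$ as a minor, Theorem~\ref{thm:FGT} shows
that its treewidth is $O(L^4\sqrt Q)$. Give each cell a weight equal to its number
of crossings, and let $X$ be a bag of an optimal tree decomposition whose removal
leaves components of at most half of the total weight.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:separator}]
Take $X$ from Lemma~\ref{lem:cells}. A {\em contact} is a component of the
intersection of a cell in $X$ with another cell in $X$, or with $\partial S$.
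Choose one interior point of each contact, off the two graphs. In each cell of
$X$, draw a spine to the chosen points on its boundary. For the cells $A(C)$, use
Lemma~\ref{lem:spine}; these changes have disjoint interiors and do not interfere.
Every other cell is a tile, and so it misses one of the graphs or is a rectangle
containing a single crossing. There, a spine as in Lemma~\ref{lem:spine}b) exists
without any change. In the new solution, each cell of $X$ contains at most $13K/Q$
crossings. We choose $c$ so large that $13|X|\le t$. The number of crossings is
then $K'\le(1+t/Q)K$.

Let $W$ be the union of the spines. We claim that each face of $W$ meets the cells
of at most one component of $H-X$. Consider a {\em sector}, that is, a component of
a cell of $X$ minus its spine. Its part of the cell boundary, if any, consists of
at most two portions of contacts and at most one stretch bordering cells outside
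$X$. Consecutive cells along this stretch are adjacent, and so they belong to one
component of $H-X$. Label the sector with this component, and leave it unlabelled
if there is no such stretch. Now let two sectors be glued along a portion of a
contact. If this portion ends at a cell outside $X$, then both sectors are
labelled with the component of that cell. Otherwise it ends at a third cell of $X$
or at $\partial S$, or the contact is a circle, and both sectors are unlabelled.
This proves the claim. Consequently, every face of $W$ contains at most
$K/2+13|X|K/Q\le(\frac12+t/Q)K$ crossings.

The graph $W$ may have too many edges, and we thin it out. Collapse each boundary
circle of $S$ to a vertex, and suppress the chosen points between cells. Then $W$
becomes a graph with at most $|X|+\kappa$ vertices in a closed surface. Its only
loops are those of the spines, and by $(*)$ none of them bounds a disc without
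vertices inside. Call two edges parallel if together they bound such a disc. By
Euler's formula there are $O(|X|+\kappa)$ parallel classes. The edges of a class
lie side by side, with a face between each two consecutive ones. Keep the first
and the last edge of each class. Keep also the two edges bounding a median face,
where the intermediate faces are weighted by their numbers of crossings. Delete
the other edges. Each new face is either an old face or contains at most $K'/2$
crossings, and so the bound above still holds.

Return to $S$. Each remaining edge consists of at most six monochromatic arcs, and
crosses the graphs $O(n+K)$ times. Placing small nodes at the centres and at the
points between consecutive arcs gives a monochromatic frame of order
$O(|X|+\kappa)$ and of the required length. Up to homeomorphism, its pieces arise
from $S$ by removing $|X|$ discs and then cutting along arcs. Cutting along an arc
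never produces a component of smaller Euler characteristic. Hence
$\chi(P)\ge\chi(S)-|X|$ for every piece $P$.
\qed\end{proof}

\section{Recursion on Frames: Proof of Theorem~\ref{thm:main}}
\label{sec:recursion}

We prove the main theorem in a more general form, which allows a boundary.

\begin{theorem}\label{thm:general}
Fix $g$. Given $0<\varepsilon\le1$ and an instance $I$ of genus at most $g$, with
$n=n(I)$ and $q=q(I)$, one can find a solution with at most
$(1+\varepsilon)\opt(I)$ crossings in time
$\exp\big(O((q+1)\,\varepsilon^{-2}\log^{23}n)\big)$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Put $\kappa=\kappa(I)\le2g+q$. Let $K_0=O(n^4)$
be an upper bound on $\opt(I)$, and let $D=\lceil\log_{4/3}K_0\rceil$. We may also
assume $\varepsilon\ge1/(2K_0)$, as this value already forces an optimal solution.
With $c$ from Theorem~\ref{thm:separator}, and constants $\lambda,\mu$ to be
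chosen, set
\begin{align*}
L&=\lambda\log^2n, &
Q&=\big\lceil\mu\,(q+1)\,\varepsilon^{-2}\log^{20}n\big\rceil,\\
t&=cL^4\sqrt Q, &
s&=\big\lceil c\,(t+\kappa+Dt)\big\rceil,
\end{align*}
and $n_j=(8cs)^j(n+K_0)$. We have $D^2t=O(\lambda^4\sqrt Q\log^{10}n)$. Hence, if
$\mu$ is large enough in terms of $\lambda$ and $g$, then
\begin{equation}\label{eq:parameters}
\frac tQ\le\frac{\varepsilon}{4D},\qquad (q+4Ds)+(\kappa+Dt)+2\le Q.
\end{equation}
For large $n$ we have $s\le Q\le n^{10}$. So $\lambda$ can be fixed first, in such
a way that $L\ge\log_2(n_D+2)$.

Call an instance $J$ of genus at most $g$ {\em admissible at depth $j$} if
$$ n(J)\le n_j,\qquad q(J)\le q+4js,\qquad \kappa(J)\le\kappa+jt. $$
The algorithm starts with $I$ at depth $0$, and treats an admissible instance $J$
at depth $j$ as follows.
\begin{enumerate}[i)]
\item If $\opt(J)\le Q$, return an optimal solution, using
Proposition~\ref{pro:brute}. Otherwise, if $j=D$, report failure.
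\item List the splittings of Proposition~\ref{pro:split} for $s$ and
$\ell=\lfloor2csn_j\rfloor$. Keep those all of whose members are admissible at
depth $j+1$.
\item Solve the members of each kept splitting recursively. Among the splittings
for which no call fails, return the best glued solution. If there is none, report
failure.
\end{enumerate}
Everything returned is a valid solution. We show by downward induction on $j$
that, if $K=\opt(J)\le(3/4)^jK_0$, then a solution with at most
$(1+t/Q)^{D-j}K$ crossings is returned.

This is clear if $K\le Q$, which includes the case $j=D$. Otherwise
Theorem~\ref{thm:separator} applies to $J$, by~\eqref{eq:parameters}. Its frame has
order at most $s$ and length at most $\ell$. Consider the splitting which
Proposition~\ref{pro:split} associates with it. Its members $J_P$ are admissible
at depth $j+1$, since $n_j+3\ell+s\le n_{j+1}$. They satisfy
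$$ \opt(J_P)\le\Big(\frac12+\frac tQ\Big)K\le\frac34K,\qquad
   \sum_P\opt(J_P)\le\Big(1+\frac tQ\Big)K. $$
The induction hypothesis applies to each of them, and the claim follows. At depth
$0$, the ratio is at most $(1+\varepsilon/(4D))^D\le1+\varepsilon$.

Each call takes time $\exp(O(QL))$ and makes $\exp(O(QL))$ recursive calls. The
total time is thus $\exp(O(QLD))$, as stated.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The OP-homeomorphic problem is the case $q=0$ of Theorem~\ref{thm:general}. For
the homeomorphic problem, run the algorithm on $G_2$ and on its mirror image, and
take the better answer. An edge of weight $w$ is represented by $w$ parallel edges
drawn side by side, as in~\cite{HS}. To recover a weighted solution of no greater
cost, keep the least crossed copy of each edge, first in one colour and then in
the other.
\qed\end{proof}

\section{Conclusions}\label{sec:conclusions}

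The hardness proof in~\cite{HS} passes through {\em face-anchored} joint embeddings
in the sphere, in which $h$ given vertices of $G_2$ must lie in given faces of
$G_1$. Remove a small disc around each of these vertices, and a corresponding disc
from the prescribed face. This gives an instance of genus zero with $q\le2h$, and
so Theorem~\ref{thm:general} yields the following.

\begin{corollary}
For two connected graphs with prescribed embeddings in the sphere and
$\log^{O(1)}n$ face anchors, the face-anchored joint crossing number has a
quasi-polynomial time approximation scheme.
\end{corollary}

Without a bound on the genus, no comparable guarantee is possible.

\begin{theorem}\label{thm:hard}
Suppose that the orientable surface is part of the input, with its genus counted
in the input size $n$. Then, for every $\eta>0$, both problems of
Theorem~\ref{thm:main} are NP-hard to approximate within a factor of $n^{1-\eta}$.
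\end{theorem}

\begin{proof}
We reduce from {\sc 3-Partition}~\cite{GJ}. We are given integers
$x_1,\dots,x_{3m}$ in unary, where $m\ge3$, $\sum x_i=m\beta$ and
$\beta/4<x_i<\beta/2$. The question is whether they can be divided into $m$ groups
of sum $\beta$. In the surface of genus $m\beta$, take $m$ red closed curves
bounding disjoint subsurfaces of genus $\beta$. Take also $3m$ blue closed curves
bounding disjoint subsurfaces of genera $x_1,\dots,x_{3m}$.

If a partition exists, the two systems can clearly be made disjoint. Conversely,
suppose that they are disjoint. A blue curve cannot lie in the planar part outside
the red subsurfaces, since there it would cut off a genus divisible by $\beta$. So
it lies in a red subsurface. As $m\beta-x_i>\beta$, the same red subsurface
contains its side of genus $x_i$. The blue genera within one red subsurface sum to
at most $\beta$, and we obtain a partition.

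For each colour, put a vertex on each curve and join these vertices by a path
through the planar part. Then replace each curve by $M$ parallel loops. If there
is no partition, then every choice of one loop from each bundle contains a
crossing. By averaging, every joint embedding has at least $M^2$ crossings. If
there is a partition, place the blue subsurfaces inside the red ones, so that the
blue curves miss the entire red graph. Apply Theorem~\ref{thm:MSTW} in the planar
part outside the blue subsurfaces, with the red vertices turned into holes. This
routes the blue path with $O(m^4)$ crossings before the loops are multiplied, and
with $O(m^4M)$ crossings afterwards. Since $n=O(mM+m\beta)$, it suffices to take
for $M$ a large constant power of $m\beta$.
\qed\end{proof}

For the ordinary joint crossing number, Theorem~\ref{thm:main} gives a scheme
whenever quasi-polynomially many pairs of embeddings can be listed, one of which
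occurs in an optimal solution. This includes the homeo-invariant instances, on
which hardness was proved in~\cite{HS}. We have not settled the general case.
Theorem~\ref{thm:separator} applies to it unchanged, but Lemma~\ref{lem:list}
needs to know the embedding.

The other main question is whether the running time can be made polynomial for
each fixed $\varepsilon$. We have not tried to optimize the exponent $23$, but a
different idea seems to be needed here, since our recursion makes a small error at
each of logarithmically many levels. A scheme polynomial in both $n$ and
$1/\varepsilon$ is impossible in genus at least $6$, unless P\,$=$\,NP, by the
hardness result of~\cite{HS} and the polynomial bound on the optimum.

\end{document}
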